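# A short abacus proof of the Dalal–Morse theorems on affine Bruhat counter-tableaux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalal and Morse defined a $k$-charge on affine Bruhat counter-tableaux and used it to deform the Schubert representatives of the affine Grassmannian. We give short proofs of their charge-preserving bijection with semistandard tableaux, and of the positivity, unitriangularity and specialization properties of their deformation. One identity of permutations converts their strong chains into weak strips. The $k$-charge, defined as a difference of three statistics, then becomes a count of beads on an abacus.

## 1. Introduction

Fix $k\ge1$, put $n=k+1$, and let $\mathcal P^k$ be the set of partitions with parts at most $k$. To $\lambda,\mu\in\mathcal P^k$, Dalal and Morse [DM2] attach a set $ABC(\lambda,\mu)$ of affine Bruhat counter-tableaux, statistics $\mathrm{ch}$ and $\mathrm{ch}^k=\mathrm{ch}-\mathrm{off}-\beta$, and the generating function
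$$K^{(k)}_{\lambda\mu}(t)=\sum_{A\in ABC(\lambda,\mu)}t^{\mathrm{ch}^k(A)}.$$
The definitions are recalled in Section 2. Their bijection theorem is the case $k=|\lambda|$ of Theorem A. Theorem B is the result announced in their abstract and introduction.

**Theorem A.** *Suppose every hook length of $\lambda$ is at most $k$. There is a bijection $A\mapsto T$ from $ABC(\lambda,\mu)$ to $SSYT(\lambda,\mu)$ with*
$$\mathrm{ch}^k(A)=\mathrm{ch}(A)=\mathrm{charge}(T).$$
*Hence $K^{(k)}_{\lambda\mu}(t)$ is the Kostka–Foulkes polynomial.*

**Theorem B.** *For every $k$ and all $\lambda,\mu\in\mathcal P^k$:*

1. *$K^{(k)}_{\lambda\mu}(t)\in\mathbb N[t]$.*
2. *$K^{(k)}_{\lambda\mu}(t)=0$ unless $\lambda$ dominates $\mu$, and $K^{(k)}_{\mu\mu}(t)=1$.*
3. *Let $P_\mu$ and $H_\mu=Q'_\mu$ be the Hall–Littlewood functions. The equations*
$$H_\mu=\sum_{\lambda\in\mathcal P^k}K^{(k)}_{\lambda\mu}(t)\,s^{(k)}_\lambda[X;t],\qquad \mathfrak S^{(k)}_\lambda[X;t]=\sum_{\mu\in\mathcal P^k}K^{(k)}_{\lambda\mu}(t)\,P_\mu$$
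*define bases of the spans of $\{H_\mu\}_{\mu\in\mathcal P^k}$ and $\{P_\mu\}_{\mu\in\mathcal P^k}$. At $t=1$ they are the $k$-Schur and dual $k$-Schur functions, the Schubert representatives for the homology and cohomology of the affine Grassmannian. For $k\ge|\lambda|$ both equal $s_\lambda$.*

**Previous work.** The extended abstract [DM2] states these results without proofs. The equivalence between its strong strips and weak strips was announced in [DM1] and proved in [DM3]. That paper works with Ferrers diagrams, using the ribbon structure of Bruhat covers from [LLMS] and properties of extremal cells of cores. It constructs the two families from a cocharge statistic.

For the related $k$-charge on $k$-tableaux, nonnegativity in the standard case follows from the work of Lapointe and Pinto on the poset of $k$-shapes [LP]. Dalal [D] treated the semistandard case by comparing two forms of cocharge and two forms of charge, with a case analysis of the positions of cells. Morse and Schilling [MS] describe an affine charge in terms of bounded partitions. Unitriangularity at $t=1$ is due to Lapointe and Morse [LM1].

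**What is new.** The theorems, and the idea of comparing weak strips with strong chains to a translate, are due to Dalal and Morse. Our contribution is the proof.

- The strip equivalence, the uniqueness of the chain and the count of offsets all come from the single identity (7).
- Theorem A follows because the two charge algorithms select the same cells. No insertion or Knuth equivalence is needed.
- The correction terms $\mathrm{off}$ and $\beta$ combine with $\mathrm{ch}$ into a subtraction-free formula (Theorem 5), which I have not found in the literature. It gives both positivity and the diagonal entries, without passing through cocharge or $k$-shapes.

No result of [DM1], [DM2], [DM3], [D] or [LP] is used, and neither is the ribbon lemma of [LLMS]. The abacus is classical [JK] and was applied to Bruhat covers in [LLMS] and [AB]. We do not address the conjecture in [DM2] that the $s^{(k)}_\lambda[X;t]$ are the $k$-atoms.

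## 2. Definitions

All intervals are intervals of integers. Rows of a diagram are numbered from the bottom. The cell $(a,b)$ in row $a$ and column $b$ has *content* $b-a$, and its *residue* is its content modulo $n$.

A *core* is a partition with no hook length $n$. For a core $\rho$, let $\mathfrak p(\rho)_j$ count the cells in row $j$ with hook length less than $n$. Put
$$\deg\rho=|\mathfrak p(\rho)|,\qquad \beta(\rho)=|\rho|-\deg\rho,\qquad R\rho=(\rho_1+k,\rho_1,\rho_2,\dots).$$
Write $\kappa\lessdot\gamma$ if $\kappa\subset\gamma$ are cores and $\deg\gamma=\deg\kappa+1$. We use two classical facts.

**(F1)** The map $\mathfrak p$ is a bijection from cores to $\mathcal P^k$ [LM1]. Its inverse is denoted $\mathfrak c$.

**(F2)** Containment of cores is the Bruhat order on $\tilde S_n/S_n$, with rank function $\deg$ [Las, LLMS]. In particular, if $\kappa\lessdot\gamma$, then $\gamma=\tau\kappa$ for an affine transposition $\tau$, acting as in Section 3.

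### Counter-tableaux

A *bottom strong strip of weight* $\alpha\in[1,k]$ from a core $\rho$ to a core $\nu$ is a chain
$$\nu=\gamma^0\lessdot\gamma^1\lessdot\dots\lessdot\gamma^m=R\rho,\qquad m=k-\alpha,$$
such that $R\rho/\nu$ is a horizontal strip and the first parts $e_j=\gamma^j_1$ increase strictly. Horizontality gives $e_0\ge\rho_1$, so $e_m<e_0+n$.

The *ribbons* of the strip are the connected components of the shapes $\gamma^j/\gamma^{j-1}$. A ribbon is an *offset* if the strip has a lower ribbon of the same size whose rightmost cell has the same residue. The statistic $\mathrm{off}$ is the sum of $(\text{size}-1)$ over the offsets.

An element $A\in ABC(\lambda,\mu)$ is a sequence of cores
$$\varnothing=\lambda^{(0)},\ \lambda^{(1)},\ \dots,\ \lambda^{(\ell(\mu))}=\mathfrak c(\lambda),$$
with a bottom strong strip of weight $\mu_i$ from $\lambda^{(i-1)}$ to $\lambda^{(i)}$. In the pictures of [DM2], the ribbons of strip $i$ carry the letter $i$, and the bottom row of $R\lambda^{(i-1)}$ is the $i$th row from the top. Let $\mathrm{off}(A)$ be the sum of $\mathrm{off}$ over the strips, and let $\beta(A)=\beta(\mathfrak c(\lambda))$.

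### Charge

The bottom row of a strip has ribbons in the columns $(e_{j-1},e_j]$. The *extension* in [DM2] appends a ribbon of size $\alpha-(e_m-e_0)+m+1$, which therefore occupies the columns $(e_m,e_0+n]$. One then keeps the cells of these ribbons that are not leftmost in their ribbon. Subtracting $n+1$ from their column numbers gives the $\alpha$-element set
$$X=[e_0-n,e_0)\setminus\{e_0-n,\dots,e_m-n\}.\tag{1}$$
(For $\alpha=k$ the appended ribbon has $k+1$ cells. Although [DM2] speaks of appending $k$ cells, its starting column $k+\mu_1+1$ requires this reading.)

Let $X_i$ be the set (1) for strip $i$. Then $X_1=[0,\mu_1)$. In *round* $r=1,\dots,\mu_1$, set $x_{1,r}=\mu_1-r$. For each *level* $i\ge2$ with $\mu_i\ge r$, scan
$$x_{i-1,r}-1,\quad x_{i-1,r}-2,\quad\dots$$
until reaching an integer congruent modulo $n$ to an element of $X_i$ not selected in an earlier round. That element is $x_{i,r}$. We say that this scan *starts from* $x_{i-1,r}$.

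The $r$th reading word is built by inserting each $i$ immediately to the right of the largest $j<i$ with $x_{j,r}<x_{i,r}$, or at the front if there is no such $j$. The statistic $\mathrm{ch}(A)$ is the sum of the charges of these words.

In this word, $i$ lies to the right of $i-1$ exactly when $x_{i,r}>x_{i-1,r}$. This is clear if $j=i-1$ or if $j$ does not exist. Otherwise every $l$ with $j<l<i$ has $x_{l,r}>x_{j,r}$, so by induction on $l$ it was inserted to the right of $j$. Thus $i$ lands to the left of $i-1$. Therefore
$$\mathrm{ch}(A)=\sum_{i,r}I_{i,r},\qquad I_{i,r}=\#\{j\in[2,i]:x_{j,r}>x_{j-1,r}\}.\tag{2}$$

## 3. Heights on the abacus

The *beads* of a partition $\rho$ are the integers $\rho_j-j$ for $j\ge1$. All other integers are *gaps*. We use the standard dictionary [JK]:

- The top bead is $\rho_1-1$ and the lowest gap is $-\ell(\rho)$.
- Moving a bead from $x-1$ to a gap $x$ adds a cell of content $x$.
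- The hook lengths in row $j$ are the distances from the bead $\rho_j-j$ to the gaps below it.

Thus $\rho$ is a core exactly when its beads are closed under subtracting $n$. For a core, define the *height*
$$f_\rho(x)=\min\{c\in\mathbb Z:x+cn\text{ is a gap}\}.$$
Then $f_\rho(x+n)=f_\rho(x)-1$, and $x$ is a bead exactly when $f_\rho(x)>0$. Counting hooks shorter than $n$ gives
$$\deg\rho=\sum_{x<y<x+n}\bigl(f_\rho(y)-f_\rho(x)\bigr)_+,\tag{3}$$
where $D_+=\max(D,0)$ and pairs are taken modulo simultaneous translation by $n$.

For $p\not\equiv q\pmod n$, the affine transposition $\tau_{p,q}$ exchanges $p+cn$ and $q+cn$ for all $c$. These act on cores by moving beads, so $f_{w\rho}(wx)=f_\rho(x)$. Write $\sigma_x=\tau_{x-1,x}$.

**Lemma 1.** *Let $D=f_\rho(x-1)-f_\rho(x)$. Then $\sigma_x$ changes the degree of $\rho$ by $\operatorname{sgn}D$. If $D>0$, it adds $D$ cells, all of residue $x$.*

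*Proof.* The map $\sigma_x$ permutes the pairs in (3) other than $(x-1,x)$ and $(x,x-1+n)$. These two contribute $(-D)_++(D-1)_+$ before the swap and $D_++(-D-1)_+$ after it. The difference is $\operatorname{sgn}D$. If $D>0$, exactly $D$ beads move up one step into gaps. ∎

**Lemma 2.** *Let $\kappa$ be a core with top bead $p$, and let $p<q<p+n$.*

*(a) The core $\tau_{p,q}\kappa$ contains $\kappa$ and has top bead $q$. It covers $\kappa$ if and only if $f_\kappa(y)<f_\kappa(q)$ for all $y\in(p,q)$. In that case the added cells form $1-f_\kappa(q)$ components, each a row segment of length $q-p$ ending in residue $q$.*

*(b) If $\kappa\lessdot\gamma$, the shape $\gamma/\kappa$ is a horizontal strip, and $\gamma$ has top bead $q$, then $\gamma=\tau_{p,q}\kappa$.*

*Proof.* (a) We have $f_\kappa(p)=1$ and $f_\kappa(y)\le0$ for $y>p$. The effect of $\tau_{p,q}$ is to move the beads $p-cn$ up to the gaps $q-cn$ for $0\le c\le-f_\kappa(q)$. This gives the first assertion.

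Perform $\tau_{p,q}$ by adjacent swaps, first carrying $p$ up to $q$ and then carrying the former $q$ down to $p$. By Lemma 1 the degree changes by
$$(q-p)+\sum_{p<y<q}\operatorname{sgn}\bigl(f_\kappa(y)-f_\kappa(q)\bigr).$$
This equals $1$ exactly when all the signs are $-1$. In that case each moving bead passes only gaps, so it adds a row segment with contents $(p-cn,q-cn]$. Different segments do not touch, because $q-p<n$.

(b) Horizontality gives $\gamma_2-2\le\kappa_1-2<p$, so $p$ is a gap of $\gamma$. Write $\gamma=\tau\kappa$ by (F2). Both $p$ and $q$ change status, so $\tau$ exchanges their classes: $\tau(p)=q+cn$ and $\tau(q)=p-cn$ for some $c$. Since $\tau(p)$ is a bead of $\gamma$, we have $c\le0$. Since $\tau(q)$ is a bead of $\kappa$, we have $c\ge0$. ∎

### Weak strips

Let $S\subsetneq\mathbb Z$ be a union of $\alpha$ residue classes. Consecutive non-elements $e<e'$ of $S$ cut $\mathbb Z$ into *blocks* $[e,e')$. Let $\bar x$ denote the first element of the block containing $x$.

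The *cyclically decreasing element* $d_S$ is the product of $\sigma_{e'-1}\cdots\sigma_{e+1}$ over the blocks modulo $n$. It sends the first element of each block to the last, and sends each $x\in S$ to $x-1$.

The pair $\rho$, $\nu=d_S\rho$ is a *weak strip of weight $\alpha$* if $\deg\nu=\deg\rho+\alpha$. By Lemma 1 this holds exactly when
$$f_\rho(\bar x)>f_\rho(x)\quad\text{for all }x\in S.\tag{4}$$
We then call $S$ *admissible* for $\rho$. In that case Lemma 1 also shows that $\rho\subset\nu$, that the classes of $S$ are exactly the residues in $\nu/\rho$, and that
$$\beta(\nu)-\beta(\rho)=\sum_{x\in S\bmod n}\bigl(f_\rho(\bar x)-f_\rho(x)-1\bigr).\tag{5}$$

## 4. Bottom strong strips are weak strips

**Proposition 3.** *There is a bottom strong strip of weight $\alpha$ from $\rho$ to $\nu$ if and only if $\nu=d_S\rho$ for an admissible $S$ with $\alpha$ classes. The chain is then unique, and*
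$$\rho\subset\nu\subseteq R\rho,\qquad [\rho_1,\nu_1)\subset S,\qquad \nu_1\notin S,\qquad X=S\cap[\nu_1-n,\nu_1).$$
*Moreover,*
$$\mathrm{off}+\beta(\nu)-\beta(\rho)=-\sum_{x\in X}f_\rho(x).\tag{6}$$

*Proof.* Put $m=k-\alpha$ and choose any integers
$$\rho_1-1=e_{-1}<e_0<\dots<e_m=e_{-1}+n.$$
Let $S$ be the complement of their residue classes, and let $\tau_j=\tau_{e_{j-1}-1,\,e_j-1}$ for $1\le j\le m$. We claim that
$$\tau_m\cdots\tau_1\,d_S\,\rho=R\rho.\tag{7}$$
Indeed, the permutation $\tau_m\cdots\tau_1d_S$ acts as follows:

- $x\mapsto x-1$ for $x\in S$;
- $e_{j-1}\mapsto e_j-1\mapsto e_{j-1}-1$ for $1\le j\le m$;
- $e_{-1}\mapsto e_0-1\mapsto\dots\mapsto e_m-1$.

So it adds $n-1$ on the class of the top bead and subtracts $1$ elsewhere. The new bead set is the old one shifted down by $1$, together with $\rho_1+k-1$. This is the bead set of $R\rho$, proving (7).

Put $\gamma^j=\tau_j\cdots\tau_1d_S\rho$. The top bead of $\gamma^0$ is $e_0-1$, so by Lemma 2(a) the top bead of $\gamma^j$ is $e_j-1$. Also
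$$f_{\gamma^{j-1}}(e_j-1)=f_\rho(e_{j-1}),\qquad f_{\gamma^{j-1}}(x-1)=f_\rho(x)\quad(e_{j-1}<x<e_j).$$
By Lemma 2(a), $\gamma^{j-1}\lessdot\gamma^j$ exactly when (4) holds on the block $[e_{j-1},e_j)$. On the remaining block $[e_{-1},e_0)$, condition (4) is automatic, because $e_{-1}$ is the top bead of $\rho$. Thus $(\gamma^j)$ is a chain of covers exactly when $S$ is admissible. It is then a bottom strong strip, since $\rho\subset\gamma^0$ and $R\rho/\rho$ is a horizontal strip.

Every bottom strong strip arises in this way: take $e_0,\dots,e_m$ to be its first parts and apply Lemma 2(b) and (7). Every admissible $S$ also arises, because it omits the top bead $b$. Otherwise (4) would give $f_\rho(\bar b)>1$, making $\bar b+n>b$ a bead.

Since $\rho$ and $\nu$ determine $S$, the chain is unique. The statements about $S$ and $X$ follow from $e_0=\nu_1$ and (1).

Finally, step $j$ adds $1-f_\rho(e_{j-1})$ ribbons of size $e_j-e_{j-1}$. By Lemma 2(a), the offsets among them are exactly those outside the bottom row. Since $f_\rho(e_m)=0$,
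$$\mathrm{off}=-\sum_{j=1}^m(e_j-e_{j-1}-1)f_\rho(e_{j-1})=-\sum_{x\in S\cap[e_0,e_0+n)}f_\rho(\bar x)=\sum_{x\in X}\bigl(1-f_\rho(\bar x)\bigr).$$
Adding (5) gives (6). ∎

## 5. Proof of Theorem A

The hypothesis says that $\lambda_1+\ell(\lambda)\le n$. Every partition contained in $\lambda$ is then a core whose degree equals its size, and $\mathfrak c(\lambda)=\lambda$.

**The bijection.** Let $\rho\subset\nu\subseteq\lambda$. If there is a bottom strong strip of weight $\alpha$ from $\rho$ to $\nu$, then $\nu\subseteq R\rho$, so $\nu/\rho$ is a horizontal strip of size $\alpha$.

Conversely, let $\nu/\rho$ be a horizontal strip, and let $S$ be the union of its residue classes. The intervals $[\rho_j-j,\nu_j-j]$ with $\rho_j<\nu_j$ are disjoint and lie in
$$[-\ell(\nu),\nu_1)\subseteq[\nu_1-n,\nu_1).$$
Up to translation by $n$, they are therefore the blocks of $S$ with more than one element. Each consists of a bead of $\rho$ followed by gaps. Its lower translates contain only beads, and its higher translates contain only gaps. Hence $S$ is admissible and $d_S\rho=\nu$. By Proposition 3, $X$ is the set of contents of $\nu/\rho$. Also $f_\rho=0$ on $X$, so $\mathrm{off}=0$ by (6).

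Thus writing $i$ in the cells of $\lambda^{(i)}/\lambda^{(i-1)}$ defines a bijection $A\mapsto T$ onto $SSYT(\lambda,\mu)$. Under it, $\mathrm{ch}^k(A)=\mathrm{ch}(A)$, and $X_i$ is the set of contents of the letters $i$ in $T$.

**Charge is preserved.** Read the rows of $T$ from top to bottom, each from left to right. A round of the Lascoux–Schützenberger algorithm starts at the right end of this word and scans leftwards cyclically. It selects the first unused $1$, then the first unused $2$, and so on. The index of a selected letter is the number of wrap-arounds so far in its round, and $\mathrm{charge}(T)$ is the sum of the indices. Note that equal letters in one row are selected from right to left.

Suppose the letter $i-1$ in cell $P=(a,b)$ has just been selected, and let $Q=(a',b')$ contain an unused $i$.

*Claim. If $Q$ follows $P$ in the word, it has larger content than $P$. If $Q$ precedes $P$, it has smaller content.*

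If $Q$ follows $P$, then $a'\le a$. Semistandardness forces $b'>b$, so $Q$ has larger content.

If $Q$ precedes $P$, then $a'>a$, and it suffices to show that $b'\le b$. Suppose $b'>b$. Column strictness forces $a'=a+1$. Let $c\ge b'$ be the column of the last $i$ in row $a+1$. The $c-b$ cells $(a,b+1),\dots,(a,c)$ all contain $i-1$, so they were selected in earlier rounds. Each of those rounds next entered row $a+1$ from the right. Since $Q$ is still unused, each selected an $i$ to the right of $Q$. But there are only $c-b'<c-b$ such letters. This proves the claim.

The letters $i$ occur in the word in increasing order of content. By the claim, the algorithm selects the unused $i$ of largest content below that of $P$, if there is one. Otherwise it wraps around and selects the unused $i$ of largest content, which exceeds that of $P$.

All contents lie in an interval of fewer than $n$ integers, so this is exactly the rule defining $x_{i,r}$. Both algorithms begin round $r$ at content $\mu_1-r$. They therefore select the same cells, and the indices are the numbers $I_{i,r}$. By (2), $\mathrm{ch}(A)=\mathrm{charge}(T)$. The last assertion of Theorem A is now the charge formula of [LS]. ∎

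## 6. The $k$-charge counts beads

Now let $A$ be arbitrary. Let $S_i$ be the admissible set of its $i$th strip, and write $f_i=f_{\lambda^{(i)}}$. Thus
$$f_i(x-1)=f_{i-1}(x)\quad\text{for }x\in S_i.\tag{8}$$

**Lemma 4.** *For $i\ge2$ and $r\le\mu_i$, we have $0<|x_{i,r}-x_{i-1,r}|<n$.*

*Proof.* Fix $r$ and regard scans modulo $n$. Call an integer *taken* at level $i$ if it is congruent to one of $x_{i,1},\dots,x_{i,r-1}$. Call it *free* at level $i$ if it lies in $S_i$ and is not taken. No scan in rounds $1,\dots,r$ passes over a free integer. In particular:

$(*)$ If $z$ is free at level $i\ge2$, then $z+1$ is not taken at level $i-1$. If moreover $x_{i,r}\equiv z-1$, then $x_{i-1,r}\equiv z$.

We first prove the following by induction on $i$.

$(**)$ If $x\equiv x_{i,r}$ and $x+1$ is not taken at level $i$, then $f_i(x-1)<f_i(x)$.

If $x+1\notin S_i$, then $x$ ends its block, and (4) gives
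$$f_i(x)=f_{i-1}(\bar x)>f_{i-1}(x)=f_i(x-1).$$
Otherwise $x+1$ is free. This cannot happen at level $1$, where $X_1$ is selected in decreasing order. By $(*)$, $x_{i-1,r}\equiv x+1$ and $x+2$ is not taken at level $i-1$. Induction gives $f_{i-1}(x)<f_{i-1}(x+1)$, and $(**)$ follows from (8).

Now put $p=x_{i-1,r}$ and $q=x_{i,r}$. By Proposition 3,
$$q\ge\lambda^{(i)}_1-n\ge\lambda^{(i-1)}_1-n>p-n.$$
It remains to exclude $q=p$ and $q\ge p+n$. In either case there is $q'\equiv q$ with $q'\ge p$ and $[p-1,q']\subset S_i$:

- If $q=p$, then $p$ is free at level $i$. By $(*)$ and $(**)$, $f_{i-1}(p-1)<f_{i-1}(p)$. Hence (4) forces $p-1\in S_i$. Take $q'=p$.
- If $q\ge p+n$, note that $p+n>\lambda_1^{(i-1)}$, because $p\in X_{i-1}$ and $\lambda_1^{(i-1)}\notin S_{i-1}$. So $[p+n-1,q]\subseteq[\lambda_1^{(i-1)},\lambda_1^{(i)})\subset S_i$. Take $q'=q-n$.

We finish with a pigeonhole argument familiar from parking functions. Since $S_i\neq\mathbb Z$, the integers in $[p-1,q']$ are pairwise incongruent. The scan from $p$ ended at $q'$ rather than at $p-1$, so $p-1$ is taken.

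Let $z$ be the least free integer in $[p,q']$. The $z-p+1$ integers $p-1,\dots,z-1$ were selected in earlier rounds, by scans that did not pass over $z$. These scans started from distinct points of $[p,z]$. None started from $p$, which belongs to round $r$. This leaves only $z-p$ starting points, a contradiction. ∎

Now run the scans on $\mathbb Z$ without reducing modulo $n$. Put $y_{1,r}=\mu_1-r$. Let $y_{i,r}$ be the largest integer below $y_{i-1,r}$ that lies in $S_i$ and is not congruent to any of $y_{i,1},\dots,y_{i,r-1}$.

**Theorem 5.** *For every affine Bruhat counter-tableau $A$ of weight $\mu\in\mathcal P^k$,*
$$\mathrm{ch}^k(A)=\sum_{i,r}\#\{c\ge0:\ y_{i,r}+cn\text{ is a bead of }\lambda^{(i-1)}\}.$$

*Proof.* By construction $y_{i,r}\equiv x_{i,r}$, and $y_{i-1,r}-y_{i,r}\in[1,n]$. By Lemma 4, the sequence $x_{i,r}-nI_{i,r}$ decreases at each step by an amount in $[1,n-1]$. The two sequences have the same first term, so $y_{i,r}=x_{i,r}-nI_{i,r}$. Summing (6) over the strips and using (2), we obtain
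$$\mathrm{ch}^k(A)=\sum_{i,r}\bigl(I_{i,r}+f_{i-1}(x_{i,r})\bigr)=\sum_{i,r}f_{i-1}(y_{i,r}).$$

Since $\lambda^{(j)}\subseteq R\lambda^{(j-1)}$, the core $\lambda^{(i-1)}$ has at most $i-1$ rows. Hence every integer at most $-i$ is one of its beads. Now $y_{i,r}\le\mu_1-i\le k-i$, so $y_{i,r}-n$ is a bead. Therefore $f_{i-1}(y_{i,r})\ge0$, and this height is the number of beads in the statement. ∎

**Example.** The running example of [DM2] has $k=5$, weight $(3,3,3,1)$, and cores
$$\varnothing,\quad(3),\quad(4,2),\quad(6,3,2),\quad(6,3,2,1).$$
The three $y$-sequences are $(2,0,-1,-3)$, $(1,-1,-2)$ and $(0,-3,-5)$. Only $y_{2,3}=-3$ and $y_{3,3}=-5$ contribute, with one bead each. This agrees with $\mathrm{ch}-\mathrm{off}-\beta=5-1-2=2$.

## 7. Proof of Theorem B

**Part 1** is immediate from Theorem 5.

**Part 2.** The dominance argument is that of [LM1], carried out on the abacus. We first show that a weak strip $\nu=d_S\rho$ satisfies $\mathfrak p(\rho)\subseteq\mathfrak p(\nu)$.

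The part of $\mathfrak p(\rho)$ belonging to a bead $b$ is the number of gaps in $(b-n,b)$. Equivalently, it is the number of integers $u<b$ with $f_\rho(u)=0$, since these are the lowest gaps of their classes. The permutation $d_S$ reverses only pairs $\bar x<x$, and these satisfy $f_\rho(\bar x)>f_\rho(x)$. As $f_\rho(u)<f_\rho(b)$, we get $d_Su<d_Sb$. So the part belonging to $d_Sb$ is at least the part belonging to $b$. Sorting the parts gives the containment.

For $A\in ABC(\lambda,\mu)$, the partition $\mathfrak p(\lambda^{(i)})$ is therefore contained in $\lambda$. It has at most $i$ rows and size $\mu_1+\dots+\mu_i$, so $\lambda$ dominates $\mu$. If $\lambda=\mu$, it must equal $(\mu_1,\dots,\mu_i)$. Hence $ABC(\mu,\mu)$ has at most one element.

To construct that element, take $S_i=[1-i,\mu_i-i]+n\mathbb Z$. Assume inductively that in $\lambda^{(i-1)}$ all integers at most $-i$ are beads and $[1-i,\mu_i-i]$ consists of gaps. This holds for $i=1$.

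The block $[-i,\mu_i-i]$ is then a bead followed by gaps, so $S_i$ is admissible. Applying $d_{S_i}$ moves that bead to $\mu_i-i$ and leaves beads at all integers below $-i$. Since $\mu_{i+1}\le\mu_i$, the inductive assumption persists. The top row of $\lambda^{(i)}$ is row $i$, of length $\mu_i$. Containment and size now give $\mathfrak p(\lambda^{(i)})=(\mu_1,\dots,\mu_i)$.

For this element, $y_{i,r}=\mu_i-i+1-r$. Indeed, by induction the classes still available at level $i$ in round $r$ are represented by $[1-i,\mu_i-i+1-r]$, and this interval lies in $(y_{i-1,r}-n,y_{i-1,r})$. So every $y_{i,r}$ is a gap of $\lambda^{(i-1)}$, and Theorem 5 gives $\mathrm{ch}^k=0$.

**Part 3.** By Parts 1 and 2, the matrix $K^{(k)}(t)$ is invertible over $\mathbb Z[t]$ in each degree. Both families are therefore bases of the stated spans.

Over $\mathbb Q(q,t)$, the first span is the space $\Lambda^{(k)}_t$ that [DM2] defines using the Macdonald polynomials $H_\mu[X;q,t]$. Indeed, the substitution $X\mapsto X(1-t)$ makes both $H_\mu[X;t]$ and $H_\mu[X;q,t]$ dominance-triangular in the monomial basis, with nonzero diagonal [Mac]. Both spans thus become the span of $\{m_\mu\}_{\mu\in\mathcal P^k}$.

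At $t=1$ we have $H_\mu=h_\mu$ and $P_\mu=m_\mu$. By Proposition 3, $K^{(k)}_{\lambda\mu}(1)$ counts chains of weak strips of weights $\mu_1,\mu_2,\dots$ from $\varnothing$ to $\mathfrak c(\lambda)$. The two equations in Part 3 thus become the definitions of the $k$-Schur and dual $k$-Schur functions [LM2, Lam1, LLMS]. These represent the Schubert classes by [Lam2].

Finally, if $k\ge|\lambda|$, Theorem A shows that the block of $K^{(k)}(t)$ in degree $|\lambda|$ is the full Kostka–Foulkes matrix $K(t)$. Since $H_\mu=\sum_\lambda K_{\lambda\mu}(t)s_\lambda$ and $s_\lambda=\sum_\mu K_{\lambda\mu}(t)P_\mu$ [Mac], both families equal $s_\lambda$. ∎
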